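\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}

\title{Long induced cycles in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every connected vertex-transitive graph with $n$ vertices and degree $d\ge 2$ has an induced cycle of length at least $cn/d$, where $c>0$ is an absolute constant. The order of magnitude is optimal for every $d$. In particular, connected vertex-transitive graphs of bounded degree have induced cycles of linear length. The proof combines a multi-scale random network of geodesics, a path-doubling procedure, and a coarse Menger theorem for two paths.
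\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz~\cite{Lov} asked in 1969 whether every connected vertex-transitive graph has a Hamilton path. The question is still open, and much work has gone into its quantitative form: how long a cycle does symmetry guarantee? Babai~\cite{Bab79} found cycles of length $\Omega(\sqrt n)$ in all such graphs on $n\ge3$ vertices. More than forty years later, the exponent was raised to $3/5$ by DeVos~\cite{DeV}, to $13/21$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, to $9/14$ by Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW}, and to $2/3-o(1)$ by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}. Li and Methuku~\cite{LM} reached $n^{1-o(1)}$, a bound also announced by the authors of~\cite{BCPS}. Very recently, Ma and Zhao~\cite{MZ} obtained a linear bound.

For \emph{induced} cycles, research has concentrated on particular families. In the hypercube this is the snake-in-the-box problem of Kautz~\cite{Kau}, for which Evdokimov~\cite{Evd} determined the order of magnitude. Induced paths and cycles have also been studied in Kneser graphs~\cite{Koh,Ning} and in unitary Cayley graphs~\cite{FS}. Under spectral assumptions, Dragani\'c and Keevash~\cite{DK} found induced paths of length $\Omega(n/d)$ in $d$-regular graphs, and Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM} found induced cycles of length $\Omega(n\log(d/\lambda)/d)$ whenever the non-trivial eigenvalues are bounded in absolute value by $\lambda$ and $d/\lambda$ is large.

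Much less is known for general vertex-transitive graphs, whose spectral gap may tend to zero. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan~\cite{BHMSY} showed that a connected vertex-transitive graph of diameter $D\ge20$ has an induced cycle of length at least $D-17$. Babai's expansion bound~\cite{Bab91} and the path argument of Gy\'arf\'as~\cite{Gya} give an induced path of length $\Omega(n/(dD))$. For induced paths, these bounds combine to $\Omega(\sqrt{n/d})$. We are not aware of any general bound of larger order, even for cubic graphs. Our main result settles the induced counterpart of Babai's problem up to the constant factor.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that every connected vertex-transitive graph with $n$ vertices and degree $d\ge2$ contains an induced cycle of length at least $cn/d$.
\end{theorem}

The bound is tight for every $d\ge2$. Indeed, $C_m\,\square\,K_{d-1}$ is $d$-regular, vertex-transitive and covered by $m$ cliques, so its induced cycles have length at most $2m=2n/(d-1)$. We deduce Theorem~\ref{th:main} from a statement in which the parts of the cycle are kept at any prescribed distance.

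\begin{definition}
A \emph{necklace} in a graph is a cyclic sequence of at least four non-empty vertex sets, called \emph{beads}, such that each bead induces a connected subgraph and consecutive beads are at distance at most $1$. It is \emph{$t$-separated} if any two non-consecutive beads are at distance greater than $t$.
\end{definition}

\begin{theorem}\label{th:necklace}
For every integer $t\ge0$ there is $c_t>0$ with the following property. Let $G$ be a connected vertex-transitive graph on $n$ vertices in which a ball of radius $t$ has $b$ vertices. If $n\ge b/c_t$, then $G$ contains a $t$-separated necklace with at least $c_tn/b$ beads.
\end{theorem}

The case $t=1$ gives Theorem~\ref{th:main}. The case $t=0$ recovers the linear bound of Ma and Zhao, since every second bead of a $0$-separated necklace can serve as a branch set of a cycle minor. The converse implication is not automatic: a ladder is Hamiltonian, yet its induced cycles all have length four. Moreover, the disjoint paths used to merge cycles in~\cite{MZ} come from Mader's theorem, which gives no control over chords. As an example of Theorem~\ref{th:main}, the odd graph $KG(2k+1,k)$ has an induced cycle of length $\Omega(4^k/k^{3/2})$, which exceeds the bound of~\cite{Ning} by a factor of order $k$. The only external result needed in the proof is a Menger-type theorem for two distant paths (Theorem~\ref{th:menger}).

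\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{s:outline} describes the strategy, and Section~\ref{s:pre} contains notation and auxiliary results. Theorems~\ref{th:necklace} and~\ref{th:main} are proved in Section~\ref{s:proof}. Section~\ref{s:concl} lists some questions that remain open.

\section{Proof outline}\label{s:outline}

Consider the case $t=1$, and measure volume in units of $d+1$ vertices. Let $r$ be the first radius at which the volume of a ball drops below a small multiple of $r^{11}$. Below this scale balls grow quickly, so independent random geodesics seldom come close to each other. Around this scale the graph is doubling. We treat the two regimes by different arguments. Case distinctions by ball growth also underlie~\cite{LM,MZ}, where they lead to structure theorems that we do not need.

\subsection*{Filling a ball}
Inside a ball of radius comparable to $r$ and volume $V$, we place layers $P_0,\ldots,P_J$ of random points. The layer $P_0$ has $\Theta(V)$ points, and the later layers become rapidly sparser. Points in consecutive layers are linked by pairs of random geodesics, whose lengths increase with the layer. When two links come too close, the one from the lower layer is discarded. What survives is an auxiliary graph in which every path yields an induced path of $G$.

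We then start with the points of $P_0$ as trivial paths and repeatedly join paths in pairs, using a point of a higher layer as a common neighbour of two short end segments. A count of edges shows that almost all paths can be paired in each round, and the losses are summable. Any two points of the last layer are linked, so we finish with one path of length $\Omega(V)$.

Keeping random samples apart by discarding neighbourhoods, and stitching induced paths through their end segments, are techniques that appear in~\cite{DLKM}. Repeated lengthening with summable losses is used for cycles in~\cite{MZ}, which adapts an argument of Segal and Verstra\"ete~\cite{SV}. Random short paths serve as connectors in~\cite{LM}.

\subsection*{Visiting many balls}
If $G$ is much larger than a ball of radius $r$, we also need a \emph{frame}: an $\Omega(r)$-separated necklace whose number of beads is of the order of $n/|B(x,r)|$. If growth is nearly linear at some scale up to $r$, one geodesic triangle provides it. Otherwise, boundedly many small balls cannot separate two large connected sets. The theorem on two distant paths then lets us merge nearby necklaces. Each merge reduces the separation by a constant factor, but only boundedly many merges are needed near any point. Finally, we replace every second bead of the frame by a filled ball.

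\section{Notation and preliminaries}\label{s:pre}

All graphs are finite and simple. Throughout, $G$ is a connected vertex-transitive graph with $n$ vertices and diameter $D$. For a vertex or vertex set $X$ and a real $s\ge0$, let $B(X,s)$ be the set of vertices at distance at most $s$ from $X$. We write $b(s)=|B(x,s)|$, which does not depend on the vertex $x$. Diameters of vertex sets are measured in $G$. Two sets \emph{touch} if their distance is at most $1$. A \emph{geodesic} is a shortest path, and $\gamma(y,z)$ denotes a uniformly random geodesic between $y$ and $z$. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

\subsection{Geodesics and balls}
Our first lemma is the averaging argument behind the classical isoperimetric inequalities for transitive graphs~\cite{Bab91,CS}.

\begin{lemma}\label{l:spread}
For every integer $s\ge0$ and every $T\subseteq V(G)$,
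\[
\sum_{(y,z):\ \dist(y,z)\le s}\mathbb E|\gamma(y,z)\cap T|\le (s+1)\,b(s)\,|T|.
\]
\end{lemma}
\begin{proof}
By transitivity, the sum takes the same value for all singletons $T$. These $n$ values add up to at most $nb(s)(s+1)$.
\end{proof}

The next lemma is a standard covering estimate.

\begin{lemma}\label{l:cover}
If $a\ge1$ is an integer and $b(5a)\le Kb(a)$, then $b(ia)\le K^ib(a)$ for every integer $i\ge1$.
\end{lemma}
\begin{proof}
Take a maximal subset of $B(x,4a)$ with pairwise distances greater than $2a$. The balls of radius $a$ around its points are disjoint subsets of $B(x,5a)$, so it has at most $K$ points. For every integer $s\ge2a$, the balls of radius $s$ around these points cover $B(x,s+2a)$. Hence $b(s+2a)\le Kb(s)$, and the claim follows by induction.
\end{proof}

\subsection{Two distant paths}
The following theorem is due to Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite[Theorem~2]{AHJKW}. Georgakopoulos and Papasoglu~\cite{GP} proved it independently with a different constant. An \emph{$X$--$Y$ path} has one end in $X$, the other in $Y$, and no internal vertex in $X\cup Y$.

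\begin{theorem}\label{th:menger}
Let $\Gamma$ be a graph, let $X,Y\subseteq V(\Gamma)$, and let $k\ge1$ be an integer. Either $\Gamma$ has two $X$--$Y$ paths at distance at least $k$, or some ball of radius $129k$ in $\Gamma$ meets every $X$--$Y$ path.
\end{theorem}

\subsection{From necklaces to induced cycles}

\begin{lemma}\label{l:cycle}
A graph containing a $1$-separated necklace with $q$ beads has an induced cycle of length at least $q$.
\end{lemma}
\begin{proof}
Choose such a necklace $X_1,\ldots,X_q$ with $\sum_i|X_i|$ minimum. The sets $X_{i-1}$ and $X_{i+1}$ do not touch. Hence a shortest path between them inside $X_{i-1}\cup X_i\cup X_{i+1}$ has a non-empty interior, which lies in $X_i$. By minimality, this interior equals $X_i$. Thus the beads are disjoint induced paths, only the first vertex of $X_i$ has a neighbour in $X_{i-1}$, and only its last vertex has a neighbour in $X_{i+1}$. Their union induces a cycle.
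\end{proof}

\section{Proof of Theorem~\ref{th:necklace}}\label{s:proof}

\subsection{Setup and parameters}
Fix $t$ and put $v(s)=b(s)/b(t)$. Let $R_0$ be an integer that is large in terms of $t$, and let $r$ be the least integer $r\ge R_0$ with $v(r)<(r/R_0)^{11}$. It exists because $v$ is bounded, and it may exceed $D$. Since $v(s)\ge1$ for $s\ge t$, we have
\begin{equation}\label{eq:scale}
v(r)<(r/R_0)^{11}\qquad\text{and}\qquad v(s)\ge(s/R_0)^{11}\quad\text{for all integers } t\le s<r.
\end{equation}
In particular, $b(r)\le(r/s)^{11}b(s)$ for all positive integers $t\le s\le r$. Together with Lemma~\ref{l:cover} for $a=\lfloor r/5\rfloor$, this shows that for fixed $\alpha,\beta>0$,
\begin{equation}\label{eq:doubling}
b(\beta r)\le C(\alpha,\beta)\,b(\alpha r)
\end{equation}
once $R_0$ is large in terms of $\alpha$ and $t$. The constant $C(\alpha,\beta)$ does not depend on $t$, $R_0$ or $G$. Consequently, a ball of radius $\beta r$ contains only $O_{\alpha,\beta}(1)$ points with pairwise distances greater than $\alpha r$. We use these facts for finitely many absolute values of $\alpha$ and $\beta$.

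The theorem will follow from two propositions. The first one fills a ball.

\begin{proposition}\label{p:block}
For all $t\ge0$ and $\lambda\ge1$ there are $c>0$ and $\rho_0$ such that the following holds for every integer $\rho\ge\rho_0$. Suppose that
\begin{equation}\label{eq:growth}
v(10\rho)\le\lambda\rho^{11}\qquad\text{and}\qquad v(s)\ge s^{11}/\lambda\quad\text{for all integers }t\le s\le\rho.
\end{equation}
Let $p,p'$ be vertices at distance at most $4\rho$, and let $F$ be a set of at most $40\rho$ vertices. Then there are connected sets $Y_0,\ldots,Y_N\subseteq B(p,10\rho)$ with $N\ge\max\{4,cv(\rho)\}$ such that:
\begin{enumerate}[(a)]
\item $p\in Y_0\subseteq B(p,\rho)$, $p'\in Y_N\subseteq B(p',\rho)$, and consecutive sets intersect;
\item $\dist(Y_i,Y_j)>t$ whenever $|i-j|\ge2$ and $\{i,j\}\ne\{0,N\}$;
\item $\dist(Y_i,F)>t$ whenever $0<i<N$.
\end{enumerate}
\end{proposition}

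The second one provides the frame.

\begin{proposition}\label{p:frame}
There are absolute constants $c,\delta\in(0,1)$ such that, if $R_0$ is large in terms of $t$ and $D\ge100r$, then $G$ contains a $\delta r$-separated necklace with at least $cn/b(r)$ beads.
\end{proposition}

We prove Proposition~\ref{p:block} in Sections~\ref{s:layered} and~\ref{s:embed}, and Proposition~\ref{p:frame} in Sections~\ref{s:slow} and~\ref{s:fast}.

\subsection{Joining paths in a layered graph}\label{s:layered}
Let $g$ be a large power of $2$, and let $n_0\ge1$. For $j\ge0$, set
\[
w_j=g^{10j^2},\qquad \ell_0=1,\qquad \ell_{j+1}=w_j,\qquad \eps_j=g^{-j-1},
\]
\[
k_j=g^{j^2+30(j+1)},\qquad n_j=\frac{g^{j^2+2j}}{\ell_j}\,n_0,\qquad \Delta_j=\frac{g\,k_jn_j}{16\,n_{j+1}}.
\]
Since $n_{j+1}/n_j=g^{2j+3}\ell_j/w_j$ and $n_{j+1}w_{j+1}/(\eps_jn_0)=g^{j^2+25j+14}$, we have
\begin{equation}\label{eq:params}
\frac{\Delta_j}{w_j}=\frac{k_j\eps_j^2}{16\ell_j},\qquad n_{j+1}\le\frac{k_j\eps_jn_0}{8w_{j+1}},\qquad \frac{n_{j+1}}{n_j}\le g^3.
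\end{equation}

\begin{lemma}\label{l:layered}
Let $J\ge1$, and let $H$ be a graph whose vertex set is partitioned into $P_0,\ldots,P_J$, where $|P_0|\ge n_0/2$ and $|P_j|\le n_j$ for all $j$. Suppose that for each $j<J$, every vertex of $P_j$ has at least $k_j/4$ neighbours in $P_{j+1}$, and every vertex of $P_{j+1}$ has at most $\Delta_j$ neighbours in $P_j$. Then $H$ contains disjoint paths, each with both ends in $P_J$, that together cover at least $n_0/4$ vertices of $P_0$.
\end{lemma}

\begin{proof}
The \emph{weight} of a path is its number of vertices in $P_0$. We begin with the vertices of $P_0$ as one-vertex paths and proceed in stages $j=0,\ldots,J-1$. Stage $j$ consists of rounds indexed by $w=w_j,2w_j,\ldots,w_{j+1}/2$. Assign the value $\eps_j$ to each round of stage $j$. As $g$ is large, the values of all rounds add up to at most
\[
\sum_{j\ge0}10(2j+1)(\log_2g)\,g^{-j-1}\le\frac1{10}.
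\]
At the start of round $w$ of stage $j$, we shall have disjoint paths with the following properties.
\begin{enumerate}[(i)]
\item There are at most $n_0/w$ paths. Each has weight between $(1-\sigma)w$ and $w$, where $\sigma\le1/10$ is the total value of the earlier rounds.
\item Every subpath that avoids $P_j$ has weight at most $\ell_j$.
\end{enumerate}
In addition, at the start of stage $j$ the paths lie in $P_0\cup\dots\cup P_j$. All of this holds initially.

Consider round $w$ of stage $j$, and put $m=\lceil\eps_jw/(2\ell_j)\rceil$. Orient each path, and call its first $m$ vertices in $P_j$ its \emph{ports}. We claim that the ports exist and that each is preceded by weight at most $\eps_jw$. For $j=0$, this holds because the path has weight at least $\lceil\eps_0w\rceil\ge m$ and $m-1<\eps_0w$. For $j\ge1$, we have $\eps_jw/\ell_j\ge1$, so $m\ell_j\le\eps_jw<w/2$. Vertices of $P_j$ have no weight, so the claim follows from (i) and (ii).

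Call a vertex of $P_{j+1}$ \emph{used} once it has joined two paths in this stage. Suppose that two paths not yet paired in this round have ports with a common unused neighbour in $P_{j+1}$. Then we delete the parts preceding these two ports and join what remains through that neighbour. We repeat this for as long as possible.

Let $y$ be the number of paths left unpaired, and suppose that $y>\eps_jn_0/w$. Their ports send at least $ymk_j/4$ edges to $P_{j+1}$. At most $n_0/w_j$ vertices are used during the whole stage. By~\eqref{eq:params}, the number of edges that they receive is at most
\[
\frac{\Delta_jn_0}{w_j}=\frac{k_j\eps_j^2n_0}{16\ell_j}<\frac{ymk_j}{8}.
\]
An unused vertex is adjacent to ports of at most one unpaired path. By~\eqref{eq:params} again, the unused vertices receive at most $mn_{j+1}\le ymk_j/8$ of these edges. This is a contradiction, so $y\le\eps_jn_0/w$.

We discard the unpaired paths. The round loses total weight at most $2\eps_jn_0$, and (i) holds for $2w$. Each joining vertex has both of its path neighbours in $P_j$, so (ii) persists throughout the stage. At the end of the stage, a subpath avoiding $P_{j+1}$ lies inside a path present at the start of the stage. Its weight is therefore at most $w_j=\ell_{j+1}$, which is (ii) for the next stage.

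After the last stage, there are at most $n_0/w_J$ paths, each of weight greater than $\ell_J$. Trim each of them to its first and last vertices in $P_J$, losing weight at most $2\ell_J$ per path. The remaining weight is at least $n_0(1/2-1/5-2g^{-10})\ge n_0/4$.
\end{proof}

\subsection{Embedding the layered graph}\label{s:embed}
We now prove Proposition~\ref{p:block}. Choose a power of two $g$ and an integer $S$ with
\[
1/\rho_0\ll1/S\ll1/g\ll1/\lambda,\ 1/(t+1).
\]
Put $V=v(\rho)$ and $\kappa=\lambda^2$. By~\eqref{eq:growth}, we have $\rho^{11}/\lambda\le V\le\lambda\rho^{11}$ and $b(10\rho)\le\kappa b(\rho)$. Let $n_0$ be the largest power of $g$ not exceeding $S^{-3}V$, and define the other parameters as in Section~\ref{s:layered}. Let $s_j=Sg^{j^2}$, and let $J$ be the largest integer with $s_J\le\rho$. For $j\le J$,
\begin{equation}\label{eq:sizes}
n_j=S^{-3}V\,g^{-9j^2+O(j+1)},\qquad k_j=g^{j^2+O(j+1)},\qquad v(s_j)\ge S^{11}g^{11j^2-1}.
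\end{equation}
Here and below, the constants in $O(j+1)$ are absolute, and $o(1)$ refers to $\rho\to\infty$ with $g$ and $S$ fixed. We have
\begin{equation}\label{eq:top}
g^J=\rho^{o(1)},\qquad s_{J-1}=\rho^{1-o(1)},\qquad n_J=\rho^{2+o(1)}.
\end{equation}
Each $n_j$ with $j\le J$ is a power of $g$ greater than $1$, and hence an integer.

\medskip\noindent\textbf{The random construction.}
Let $U_j=B\big(p,\rho+2\sum_{i<j}s_i\big)$, so that $B(p,\rho)\subseteq U_j\subseteq B(p,3\rho)$ for $j\le J$. Take disjoint sets $P_0,\ldots,P_J$ of abstract \emph{points} with $|P_j|=n_j$. Give each $u\in P_j$ a uniformly random position $x_u\in U_j$, independently of the others. For $j<J$, put
\[
\varphi_j=\frac{k_j}{n_{j+1}}\qquad\text{and}\qquad \pi_j=\frac{\varphi_j|U_{j+1}|}{b(s_j)}.
\]
By~\eqref{eq:sizes}, $\pi_j\le S^{-8}g^{-j^2+O(j+1)}\le1$.

For each pair $e=uu'$ with $u\in P_j$ and $u'\in P_{j+1}$, choose a uniformly random \emph{midpoint} $z_e\in B(x_u,s_j)$. If $\dist(z_e,x_{u'})\le s_j$, then with probability $\pi_j$ we declare $e$ to be a \emph{link of level $j$}. Its two \emph{halves} are the random geodesics $\gamma(x_u,z_e)$ and $\gamma(x_{u'},z_e)$, which are \emph{owned} by $u$ and $u'$ respectively.

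Add two more points $o,o'$ with positions $p,p'$. The \emph{top links} are all pairs within $P_J$, and all pairs $ou$ and $o'u$ with $u\in P_J$. The midpoint of a top link is uniform in $B(p',\rho)$ if the link contains $o'$, and uniform in $B(p,\rho)$ otherwise. Its halves and their owners are defined as before. Given the positions, all these choices are independent. Every half lies in $B(p,10\rho)$, and a top half has length at most $8\rho$.

Let $e=uu'$ be a pair of level $j$, and write $s=s_j$. For vertices $y,z,y'$, the probability that $e$ is a link and $(x_u,z_e,x_{u'})=(y,z,y')$ equals
\begin{equation}\label{eq:triple}
\frac{\varphi_j}{|U_j|\,b(s)^2}
\end{equation}
if $y\in U_j$ and $y,y'\in B(z,s)$, and is zero otherwise. So $e$ is a link with probability $\varphi_j$ given $x_u$, and with probability at most $\kappa\varphi_j$ given $x_{u'}$. Combining~\eqref{eq:triple} with Lemma~\ref{l:spread}, we obtain the following for every fixed $T\subseteq V(G)$ and each end $a$ of $e$:
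\begin{align}
\mathbb P(e\text{ is a link and the half owned by }a\text{ meets }T)&\le\varphi_j\,\frac{(s+1)|T|}{b(\rho)},\label{eq:S1}\\
\mathbb P(e\text{ is a link and the half not owned by }a\text{ meets }T\mid x_a)&\le\kappa\varphi_j\,\frac{(s+1)|T|}{b(s)}.\label{eq:S2}
\end{align}
Similarly, a given top half with owner in $P_J$ meets $T$ with probability at most
\begin{equation}\label{eq:S3}
\frac{(8\rho+1)\,b(8\rho)\,|T|}{b(\rho)^2}\le\frac{9\kappa\rho|T|}{b(\rho)}.
\end{equation}
We apply these bounds to sets $T=B(X,t)$, for which $|T|\le|X|\,b(t)$.

\medskip\noindent\textbf{Clashes.}
Two halves \emph{clash} if they belong to different links, have different owners, and are at distance at most $t$. There are $\rho^{4+o(1)}$ top halves, and any two from different links with different owners are independent. By~\eqref{eq:S3} and a union bound, the following holds with probability at least $1-\rho^{10+o(1)}/V=1-o(1)$:
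\begin{equation}\label{eq:clean}
\text{no top half with owner in $P_J$ clashes with a top half or is within distance $t$ of $F$.}
\end{equation}

Call a link of level $j$ \emph{bad} if at least one of the following holds, and \emph{good} otherwise:
\begin{itemize}
\item one of its halves clashes with a half of a top link or of a link of level at least $j$;
\item one of its halves is within distance $t$ of $F$;
\item its end in $P_{j+1}$ lies in more than $\Delta_j$ links of level $j$.
\end{itemize}
The expected number of links of level $j$ is $n_jk_j$. Write $\eta_jn_jk_j$ for the expected number of bad ones. We bound $\eta_j$ by considering four contributions. Below, $e$ is a pair of level $j$, and $f\ne e$ is a pair of level $i\ge j$.

First, if $e$ and $f$ are disjoint, then they are independent. By~\eqref{eq:S1}, they are both links and have clashing halves with probability $O(\varphi_j\varphi_is_js_i/V)$. By~\eqref{eq:sizes}, such pairs contribute to $\eta_j$ at most
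\[
O\Big(\frac{s_j}{V}\sum_{i=j}^{J-1}n_ik_is_i\Big)\le S^{-1}g^{-6j^2+O(j+1)}.
\]

Second, suppose that $e$ and $f$ share a point $a$, so $i\in\{j,j+1\}$. They are independent given $x_a$, and a clash involves at least one half not owned by $a$. By~\eqref{eq:S2}, the corresponding probability is $O(\kappa^2\varphi_j\varphi_is_js_i/v(s_j))$. For fixed $e$, the sum of $\varphi_i$ over all such $f$ is at most $k_j+k_jn_j/n_{j+1}+k_{j+1}=g^{j^2+O(j+1)}$. The contribution is therefore at most $S^{-9}g^{-8j^2+O(j+1)}$.

Third, consider $F$ together with the top halves whose owners are not in $e$. They are independent of $e$ and have at most $\rho^{5+o(1)}$ vertices in total. By~\eqref{eq:S1}, they contribute at most $\rho^{6+o(1)}/V=\rho^{-5+o(1)}$. If $j=J-1$, then the end $a\in P_J$ of $e$ also owns top halves, with at most $\rho^{3+o(1)}$ vertices in total. They are independent of $e$ given $x_a$, and can clash only with the half of $e$ not owned by $a$. By~\eqref{eq:S2} and~\eqref{eq:top}, they contribute at most $\rho^{4+o(1)}/v(s_{J-1})\le\rho^{-7+o(1)}$.

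Fourth, given the position of a point of $P_{j+1}$, the number $X$ of level-$j$ links containing it is binomial with mean $\mu\le\kappa n_j\varphi_j\le\Delta_j/2$. If $X>\Delta_j$, then $X\le4(X-\mu)^2/\Delta_j$. Hence $\mathbb E[X\mathbf 1_{X>\Delta_j}]\le2$, and by~\eqref{eq:params} the contribution is at most $2n_{j+1}/(n_jk_j)\le2g^3/k_j$. Altogether,
\begin{equation}\label{eq:eta}
\eta_j\le\frac{2g^3}{k_j}+S^{-1}g^{-6j^2+O(j+1)}+\rho^{-5+o(1)}.
\end{equation}

\medskip\noindent\textbf{Cleaning.}
For $j=J-1,\ldots,0$ in turn, delete every point of $P_j$ that has fewer than $k_j/4$ good links to surviving points of $P_{j+1}$. Let $\beta_j$ be the expected fraction of deleted points in $P_j$, so $\beta_J=0$.

The number of level-$j$ links at a point of $P_j$ is binomial with mean $k_j$. By Chebyshev's inequality, it is below $k_j/2$ with probability at most $4/k_j$. Any other deleted point has lost more than $k_j/4$ links, either because they are bad or because their other end was deleted. A point of $P_{j+1}$ lies in at most $\Delta_j$ good links of level $j$. Therefore
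\[
\beta_j\le\frac4{k_j}+4\eta_j+\frac{4\Delta_jn_{j+1}}{k_jn_j}\,\beta_{j+1}\le\frac4{k_j}+4\eta_j+g\beta_{j+1}.
\]
By~\eqref{eq:eta}, \eqref{eq:top} and the choice of constants,
\[
\beta_0\le\sum_{j<J}g^j\Big(\frac4{k_j}+4\eta_j\Big)\le\frac1{10}.
\]
By Markov's inequality, there is an outcome in which~\eqref{eq:clean} holds and at least half of $P_0$ survives. Fix such an outcome.

The surviving points and the good links between them satisfy the assumptions of Lemma~\ref{l:layered}. Use top links to join the paths supplied by that lemma into one path $o=u_0,u_1,\ldots,u_N=o'$. Then $N\ge n_0/4\ge V/(4gS^3)$. Let $Y_i$ be the union of the halves that are owned by $u_i$ and belong to links of this path.

Each of these halves contains the position of $u_i$, so $Y_i$ is connected. Consecutive sets share a midpoint, and (a) follows. If $|i-j|\ge2$, then a half in $Y_i$ and a half in $Y_j$ belong to different links and have different owners. Every link of the path is good or is a top link. Thus (b) and (c) follow from the definition of a good link and from~\eqref{eq:clean}. This proves Proposition~\ref{p:block}. \qed

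\subsection{The frame when growth is slow}\label{s:slow}
We turn to Proposition~\ref{p:frame}, so assume that $D\ge100r$. In this subsection, suppose also that
\begin{equation}\label{eq:slow}
b(3s+1)<4b(s)\qquad\text{for some integer }0\le s\le r.
\end{equation}
Let $\gamma=\gamma_0\dots\gamma_D$ be a geodesic, and put $z=\gamma_{\lfloor D/2\rfloor}$.

We first show that $B(z,D/4)\subseteq B(\gamma,2s)$. Otherwise, some $y\in B(z,D/4)$ is at distance exactly $2s+1$ from $\gamma$. Let $\gamma_i$ be a nearest vertex to $y$. Since $D\ge100r$, the vertices $\gamma_{i-2s-1}$ and $\gamma_{i+2s+1}$ exist. The balls of radius $s$ around these two vertices, $\gamma_i$ and $y$ are four disjoint subsets of $B(\gamma_i,3s+1)$. This contradicts~\eqref{eq:slow}.

It follows that $b(D/4)\le(D/r+1)\,b(3r)=O(Db(r)/r)$. Let $a=\lfloor D/20\rfloor\ge5r$. The ball $B(z,a)$ contains at least $a/(3r)$ disjoint balls of radius $r$ centred on $\gamma$. Hence $b(5a)=O(b(a))$, and Lemma~\ref{l:cover} gives
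\begin{equation}\label{eq:ring}
n=b(21a)=O(b(a))=O(Db(r)/r).
\end{equation}

Next, we use the fat-triangle argument of Benjamini, Finucane and Tessera~\cite{BFT}. By transitivity, some vertex $y$ is at distance $D$ from $z$. Let $X$ be the union of a geodesic from $\gamma_0$ to $y$ and a geodesic from $\gamma_D$ to $y$. If one of them passes within distance $h$ of $z$, then its length is at least $(\lfloor D/2\rfloor-h)+(D-h)$. Its length is at most $D$, so $\dist(z,X)\ge D/5$.

Starting at $z$, cut $\lfloor D/(10r)\rfloor$ consecutive subpaths of length $r$ out of $\gamma$. These subpaths, the two remaining parts of $\gamma$, and $X$ form an $(r/2)$-separated necklace. By~\eqref{eq:ring}, it has $\Omega(n/b(r))$ beads, as required.

\subsection{The frame when growth is superlinear}\label{s:fast}
Now suppose that~\eqref{eq:slow} fails. Iterating the map $s\mapsto3s+1$ and using $\log_34>5/4$, we obtain an absolute constant $C$ such that
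\begin{equation}\label{eq:fast}
b(\theta r)\le C\theta^{5/4}b(r)\qquad\text{whenever }1/r\le\theta\le1.
\end{equation}
Throughout this subsection, $R\in\{3r,100r\}$, and $r$ is large in terms of the constants introduced. We first show that a few small balls cannot separate two large connected sets.

\begin{lemma}\label{l:cut}
For every $m\ge1$ there is $\theta=\theta(m)\in(0,1)$ with the following property. Let $Q$ be a set of at most $m$ vertices. Let $A,A'$ be connected sets of diameter at least $r$, both meeting $B(x,R)$. Then $B(x,3R)$ contains a path from $A$ to $A'$ at distance greater than $\theta r$ from $Q$.
\end{lemma}
\begin{proof}
Let $\eta=1/(10m)$ and $\theta\ll\eta$. Fix $a\in A\cap B(x,R)$. For each integer $h\in[0,r/2]$, choose a vertex of $A$ at distance $h$ from $a$. A vertex of $Q$ is within distance $\eta r$ of at most $2\eta r+1$ of the chosen vertices. Hence some chosen vertex $y$ satisfies $\dist(y,Q)>\eta r$. Define $y'\in A'$ in the same way, and let $W=B(y,\eta r/2)$ and $W'=B(y',\eta r/2)$.

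Every geodesic from $W$ to $W'$ has length at most $3R$ and lies in $B(x,3R)$. If one of them avoids $B(Q,\theta r)$, we extend it inside $W$ and $W'$ and are done. Otherwise, each of them has at least $\theta r$ vertices in $B(Q,2\theta r)$. Then Lemma~\ref{l:spread}, \eqref{eq:doubling} and~\eqref{eq:fast} give
\[
\theta r\,b(\eta r/2)^2\le(3R+1)\,b(3R)\cdot m\,b(2\theta r)=O\big(m\,\theta^{5/4}\,r\,b(r)^2\big).
\]
Since $b(r)=O_m(b(\eta r/2))$, this is false for sufficiently small $\theta$.
\end{proof}

A \emph{string} is a linear sequence of connected sets, also called beads, in which consecutive beads touch. A \emph{system} is a collection of necklaces and strings, its \emph{members}, each of which is partitioned into strings called \emph{strands}. The first and last beads of a strand are its \emph{end beads}, and the others are \emph{inner}. Beads of different members count as non-consecutive. A system is $s$-separated if all pairs of non-consecutive beads are at distance greater than $s$.

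\begin{lemma}\label{l:rungs}
For every $m\ge2$ there is $\mu=\mu(m)\in(0,10^{-4})$ such that, for every $\delta\in(0,\mu]$, there is $\delta'\in(0,\delta)$ with the following property. Consider a system whose beads have diameter at most $\mu r$, and a vertex $x$ such that:
\begin{itemize}
\item at most $m$ strands meet $B(x,4R)$;
\item any two non-consecutive beads meeting $B(x,4R)$ are at distance greater than $\delta r$;
\item two different members of diameter at least $r$ meet $B(x,R)$.
\end{itemize}
Then there are strands $\Sigma,\Sigma'$ in different members, and strings $T_1,T_2$ inside $B(x,4R)$ with beads of diameter at most $\mu r$, such that:
\begin{enumerate}[(a)]
\item for $i=1,2$, the first bead of $T_i$ touches each bead in a set $\cA_i$ of one or two consecutive inner beads of $\Sigma$, and the last bead of $T_i$ touches each bead in such a set $\cA_i'$ in $\Sigma'$;
\item some bead of $\Sigma$ lies between $\cA_1$ and $\cA_2$, and some bead of $\Sigma'$ lies between $\cA_1'$ and $\cA_2'$;
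\item apart from the pairs in \emph{(a)} and consecutive pairs in $T_1$ or $T_2$, each bead of $T_1$ or $T_2$ is at distance greater than $\delta'r$ from every other bead of $T_1$, $T_2$ and the system.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\theta(m^2+2m)$ be given by Lemma~\ref{l:cut}, and put $\mu=\theta/10^4$. By~\eqref{eq:doubling}, we can cover $B(x,3R)$ by $O_\delta(1)$ balls of radius $\delta r/10$ centred in it. Call these balls \emph{cells}. The \emph{objects} are the cells and the beads that meet $B(x,4R)$. These beads can be split into three classes of pairwise non-consecutive beads. By~\eqref{eq:doubling} again, the number of objects is therefore at most some $M=M(\delta)$.

Put $\delta'=10^{-M^2-3}\delta$. By the pigeonhole principle, there is an integer $h=10^i\lceil\delta'r\rceil$ with $0\le i\le M^2$ such that no distance between two objects lies in $(h,10h]$. Note that $h\le\delta r/100$. Let $\Gamma$ be the graph on the objects in which two objects are adjacent if their distance is at most $h$.

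Two beads are adjacent in $\Gamma$ exactly when they are consecutive. Two beads adjacent to the same cell are at distance at most $\delta r/5+2h<\delta r$, so they are consecutive. Thus a cell is adjacent to at most two beads, and they belong to one member.

Let $\Sigma,\Sigma'$ be strands in different members, both meeting $B(x,4R)$. Let $X$ and $Y$ be the sets of inner beads of $\Sigma$ and $\Sigma'$ that are objects. Let $\Gamma(\Sigma,\Sigma')$ be the subgraph of $\Gamma$ induced by $X$, $Y$ and the cells adjacent to no bead outside $X\cup Y$. We claim that, for some choice of the strands, this graph has two $X$--$Y$ paths at distance at least $4$.

Suppose not. By Theorem~\ref{th:menger}, for each pair of strands, some ball of radius $516$ in $\Gamma(\Sigma,\Sigma')$ meets all $X$--$Y$ paths. Form a set $Q$ by taking a vertex of $G$ from the central object of each such ball, and a vertex from each end bead of each strand meeting $B(x,4R)$. Then $|Q|\le m^2+2m$. Lemma~\ref{l:cut} gives a path $P\subseteq B(x,3R)$ between two different members with $\dist(P,Q)>\theta r$.

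Replace each vertex of $P$ by a cell containing it. In the resulting sequence, take a shortest stretch whose first and last cells are adjacent to beads of different members. The other cells of this stretch are adjacent to no bead. A bead adjacent to the first or last cell lies within $B(P,2\mu r)$, so it contains no vertex of $Q$ and is inner. Two consecutive inner beads lie in the same strand. Hence some $\Gamma(\Sigma,\Sigma')$ has an $X$--$Y$ path whose objects all lie within $B(P,2\mu r)$. This path meets the corresponding ball of radius $516$, so
\[
\dist(P,Q)\le517(\mu r+h)+2\mu r<\theta r.
\]
This contradiction proves the claim.

Take the two paths given by the claim. Among the cells of the $i$th path, choose a shortest path of $\Gamma$ from a cell adjacent to $X$ to a cell adjacent to $Y$. It is induced, only its first cell is adjacent to $X$, and only its last cell is adjacent to $Y$. Let $\cA_i$ and $\cA_i'$ be the sets of beads adjacent to these two cells. The sets $\cA_1$ and $\cA_2$ are at distance at least $2$ in $\Gamma(\Sigma,\Sigma')$, as are $\cA_1'$ and $\cA_2'$. This gives (b).

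Obtain $T_i$ by replacing each chosen cell $Z$ by $B(Z,h)$. The new beads have diameter at most $\mu r$ and lie in $B(x,3R+\mu r)$. Objects adjacent in $\Gamma$ now touch, so $T_i$ is a string and (a) holds. Non-adjacent objects remain at distance greater than $8h\ge\delta'r$. Beads that are not objects lie outside $B(x,4R)$. This gives (c).
\end{proof}

Reversing $\Sigma$ or $\Sigma'$ if necessary, assume that $\cA_1$ precedes $\cA_2$ and that $\cA_1'$ precedes $\cA_2'$. We use Lemma~\ref{l:rungs} in two ways.

\emph{Closing.} If the two members are strings, keep only the part of $\Sigma$ from the last bead of $\cA_1$ to the first bead of $\cA_2$, and the corresponding part of $\Sigma'$. With $T_1$ and $T_2$, these form a necklace.

\emph{Merging.} If the two members are necklaces, delete the beads of $\Sigma$ strictly between the first bead of $\cA_1$ and the last bead of $\cA_2$, and do the same in $\Sigma'$. With $T_1$ and $T_2$, what remains of the two necklaces forms one necklace. Each of $\Sigma,\Sigma'$ splits into two strands, and $T_1,T_2$ become strands. No end bead is deleted, and end beads remain end beads.

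In both operations, any two old beads that remain are consecutive afterwards if and only if they were consecutive before. By (c), each new bead is at distance greater than $\delta'r$ from all beads not consecutive to it.

\begin{proof}[Proof of Proposition~\ref{p:frame} when~\eqref{eq:slow} fails]
Let $Z$ be a maximal set of vertices with pairwise distances greater than $30r$. Then $|Z|\ge n/b(30r)=\Omega(n/b(r))$. By~\eqref{eq:doubling}, every ball of radius $4000r$ contains at most $K$ points of $Z$, for an absolute integer $K$. Colour $Z$ with $K$ colours so that points of the same colour are more than $4000r$ apart. Put $m=5^KK$, $\mu=\mu(m)$ and $\delta_0=\mu/4$. Let $\delta_{i+1}$ be the constant $\delta'$ that Lemma~\ref{l:rungs} assigns to $\delta_i$.

For each $x\in Z$, take a geodesic of length $3r$ starting at $x$. Cut its first third and its last third into subpaths of lengths between $\mu r/3$ and $\mu r$. This gives a $\delta_0r$-separated system of two strings, each of diameter $r$ and each regarded as one strand. Apply Lemma~\ref{l:rungs} to this system with $R=3r$, and close the strings into a necklace. This necklace lies in $B(x,12r)$ and has diameter at least $r$. Regard it as a single strand, and \emph{mark} one of the two end beads. The necklaces obtained for all $x\in Z$ form a $\delta_1r$-separated system.

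From now on, $R=100r$, and we perform only merges at points of $Z$. Marked beads are never deleted. Each necklace is either an original one or contains two marked beads, so its diameter is at least $r$. Each strand lies in a ball of radius $400r$. Consequently, a merge at $x$ affects only strands inside $B(x,1200r)$, and it increases the number of strands meeting any given ball by at most $4$.

We process the colours one at a time. Suppose that, when a colour is reached, each ball $B(y,400r)$ with $y\in Z$ meets at most $m'$ strands. For the first colour we may take $m'=K$. We perform $m'$ \emph{steps}. In one step, we go through the points $x$ of this colour, and make one merge at $x$ if two different necklaces currently meet $B(x,100r)$.

A ball $B(y,400r)$ is affected by the merges at no more than one point of this colour. It therefore meets at most $5m'$ strands throughout, and we may use $5m'$ for the next colour. In particular, the bound $m$ is never exceeded. Also, the beads meeting $B(x,400r)$ are not changed by merges at other points of the colour of $x$. Hence, if the system is $\delta_ir$-separated before a step, then Lemma~\ref{l:rungs} applies with $\delta_i$ at every merge of that step, and the system is $\delta_{i+1}r$-separated afterwards.

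Each merge at $x$ reduces the number of necklaces meeting $B(x,400r)$, and the other merges for this colour do not increase it. So after $m'$ steps, at most one necklace meets $B(x,100r)$. From then on, the marked beads of all points of $Z\cap B(x,61r)$ lie in one necklace.

By the maximality of $Z$, the graph on $Z$ that joins points at distance at most $61r$ is connected. Thus all marked beads lie in one necklace at the end. It has at least $|Z|$ beads. There are at most $Km$ steps in total, so it is $\delta_{Km+1}r$-separated, and $\delta_{Km+1}$ is an absolute constant.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:necklace}]
Let $\delta$ be given by Proposition~\ref{p:frame}, and put $\rho=\lfloor\delta r/100\rfloor$. Take $R_0$ large enough for that proposition and for $\rho>t$. By~\eqref{eq:scale}, condition~\eqref{eq:growth} holds with $\lambda=\max\{R_0,200/\delta\}^{11}$. Let $\rho_0$ be given by Proposition~\ref{p:block}. Implicit constants may now depend on $t$. By~\eqref{eq:doubling}, $b(r)=O(b(\rho))$. Moreover, if $\rho<\rho_0$, then $r=O(1)$, and so $b(r)=O(b(t))$ by~\eqref{eq:scale}.

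Suppose first that $D<100r$, so $n=O(b(r))$. If $\rho<\rho_0$, then $n=O(b(t))$, and there is nothing to prove when $c_t$ is small. Otherwise, apply Proposition~\ref{p:block} with $p=p'$ and $F=\emptyset$. The sets $Y_0,\ldots,Y_N$ form a $t$-separated necklace with $\Omega(v(\rho))=\Omega(n/b(t))$ beads.

Now suppose that $D\ge100r$. Proposition~\ref{p:frame} gives a $100\rho$-separated necklace $X_1,\ldots,X_q$ with $q=\Omega(n/b(r))$. If $\rho<\rho_0$, this necklace already suffices. Otherwise, we replace each bead $X_i$ with $i$ even by a long string, as follows.

Let $f(y)=\dist(y,X_{i-1})$, so $f>100\rho$ on $X_{i+1}$. Take a path in $X_i$ from a vertex touching $X_{i-1}$ to a vertex touching $X_{i+1}$. Let $z$ be its last vertex with $f(z)=30\rho$, and let $T$ be its part from $z$ onwards. Then $f\ge30\rho$ on $T$. Let $\gamma=\gamma_0\dots\gamma_{30\rho}$ be a geodesic from $X_{i-1}$ to $z$, so that $f(\gamma_h)=h$. Apply Proposition~\ref{p:block} with $p=\gamma_{13\rho}$, $p'=\gamma_{17\rho}$ and $F=V(\gamma)$. Replace $X_i$ by the string
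\[
Y_0\cup\{\gamma_0,\ldots,\gamma_{13\rho}\},\quad Y_1,\quad\ldots,\quad Y_{N-1},\quad Y_N\cup\{\gamma_{17\rho},\ldots,\gamma_{30\rho}\}\cup T.
\]

We have $f\le14\rho$ on the first of these beads, $f\ge16\rho$ on the last, and $3\rho\le f\le23\rho$ on all the others. These bounds, the inequality $\rho>t$, and parts (b) and (c) of Proposition~\ref{p:block} show that non-consecutive beads in the string running from $X_{i-1}$ to $X_{i+1}$ are more than $t$ apart. All new beads lie in $B(X_i,30\rho)$, and the replaced beads are pairwise non-consecutive. Hence every other non-consecutive pair is more than $40\rho$ apart.

The resulting necklace is therefore $t$-separated. Its number of beads is at least
\[
\lfloor q/2\rfloor\cdot\Omega(v(\rho))=\Omega\Big(\frac{n}{b(r)}\cdot\frac{b(\rho)}{b(t)}\Big)=\Omega\Big(\frac n{b(t)}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
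We have $b(1)=d+1\le2d$. If $n\ge(d+1)/c_1$, then Theorem~\ref{th:necklace} and Lemma~\ref{l:cycle} give an induced cycle of length at least $c_1n/(2d)$. Otherwise $c_1n/(2d)<1$, and a shortest cycle of $G$, which exists since $d\ge2$, is induced and long enough.
\end{proof}

\section{Concluding remarks}\label{s:concl}

We have shown that the shortest possible length of a longest induced cycle in a connected vertex-transitive graph has order $n/d$. Our constant is very small, and we do not know the optimal one even for cubic graphs.

The examples given after Theorem~\ref{th:main} are covered by large cliques, so more may be true for locally sparse graphs. Does every connected vertex-transitive graph of girth at least five contain an induced cycle of length $\Omega(n\log d/d)$? This would match the bound of~\cite{DLKM} for good spectral expanders. Our bottom layer would have to be replaced, because at that density independently placed geodesics almost always clash.

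Finally, we have not tracked how $c_t$ depends on $t$. It would be interesting to know whether Theorem~\ref{th:necklace} holds with a constant independent of $t$.

\end{document}
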